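\documentclass[envcountsame,a4paper]{llncs}

\usepackage{amssymb}
\usepackage[UKenglish]{babel}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Tree}[1]{\mathfrak{T}_{#1}}
\newcommand{\Aut}[1]{\mathbb{#1}}
\newcommand{\neX}{\mathsf{X}}
\newcommand{\Glob}{\mathsf{G}}
\newcommand{\Until}{\mathsf{U}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\All}{\mathsf{A}}
\newcommand{\LTL}{\mathrm{LTL}}
\newcommand{\CTL}{\mathrm{CTL}}
\newcommand{\CTLStar}{\mathrm{CTL}^*}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\EXPTIME}{\mathrm{EXPTIME}}
\newcommand{\NEXPTIME}{\mathrm{NEXPTIME}}
\newcommand{\coNEXPTIME}{\mathrm{coNEXPTIME}}
\newcommand{\TwoEXPTIME}{\mathrm{2EXPTIME}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\lex}{\sqsubseteq}
\newcommand{\lexless}{\sqsubset}
\newcommand{\grow}{\trianglelefteq}
\newcommand{\rest}{{\upharpoonright}}
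\DeclareMathOperator{\clen}{clen}
\DeclareMathOperator{\typ}{typ}

\begin{document}

\title{Temporal Logics over Trees with Lexicographic Order and Length Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Temporal logics with constraints compare the values that variables take at nearby points of time. In this paper the values are nodes of a full tree, that is, finite words. They are compared by the prefix order, the lexicographic order and the lengths of greatest common prefixes. Constraint $\LTL$ is known to be $\PSPACE$-complete if one of the last two is omitted, and Kartzow and Weidner asked what happens if both are present. We show that satisfiability and model checking remain $\PSPACE$-complete for every branching degree, and we solve the global model checking problem. We also determine the complexity of satisfiability for branching time. For $\CTLStar$ it is $\TwoEXPTIME$-complete. For $\CTL$ it is $\EXPTIME$-complete over the tree $\Q^*$, but $\coNEXPTIME$-complete over the $k$-ary tree for every finite $k\geq 2$.
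\end{abstract}

\section{Introduction}

Propositional temporal logics see only finitely many bits of each state of a system. Logics with local constraints see more: variables range over an infinite structure, and an atomic formula such as $x<\neX y$ relates a current value to a later one. Over the integers with order, the complexity of satisfiability is known. It is $\PSPACE$-complete for $\LTL$ \cite{DemriDS07,DemriG08}. For $\CTLStar$ it was shown decidable in \cite{CKL13}, and Demri and Quaas \cite{DemriQ25} proved $\EXPTIME$-completeness for $\CTL$ and $\TwoEXPTIME$-completeness for $\CTLStar$.

For systems that store stacks or strings, the natural values are words, which form a tree under the prefix order. There are two incomparable basic results. Kartzow and Weidner \cite{KartzowW15} proved that satisfiability and model checking are $\PSPACE$-complete for $\LTL$ with the prefix order, the lexicographic order and constants, over $\{1,\dots,k\}^*$ and over $\Q^*$. Demri and Deters \cite{DemriD16} proved $\PSPACE$-completeness of satisfiability for a logic that lacks the lexicographic order but compares the lengths of greatest common prefixes. Later work includes an $\EXPTIME$ bound for a description logic with the prefix order \cite{DemriQ23} and a $\PSPACE$ bound for $\LTL$ with prefix and suffix order \cite{Michaliszyn26}.

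Kartzow and Weidner list three open problems: the complexity of the branching-time logics, global model checking, and the unification of their theorem with that of Demri and Deters. To our knowledge, even the decidability of the unified linear-time logic has remained open. We solve the third problem, and we solve the first two for the unified logic. The problems in the following table are complete for the indicated classes.

\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c}
\hline
 & $\{1,\dots,k\}^*$, $2\leq k<\infty$ & $\Q^*$\\
\hline
$\LTL$ satisfiability, model checking & $\PSPACE$ & $\PSPACE$\\
$\CTL$ satisfiability & $\coNEXPTIME$ & $\EXPTIME$\\
$\CTLStar$ satisfiability & $\TwoEXPTIME$ & $\TwoEXPTIME$\\
\hline
\end{tabular}
\end{center}

The difficult case is finite branching. In \cite{KartzowW15} it is reduced to the case of $\Q^*$ by embedding $\Q^*$ into $\{1,2\}^*$. No such embedding respects length comparisons, since $\Glob(|x|=|\neX x|\land x\lexless\neX x)$ is satisfiable over $\Q^*$ only. Moreover, over a finite alphabet the unified logic can read the letters of several words at a common position. This is the source of our lower bound for $\CTL$. That bound also shows that, unless $\EXPTIME=\NEXPTIME$, this version of $\CTL$ has no polynomial reduction to $\CTL$ over the integers.

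Our proofs relate to earlier work as follows.
\begin{enumerate}
\item From \cite{KartzowW15} we take the plan for linear time: find a loop that can be stretched and iterated, and detect it by composing types. Their types and stretching maps ignore lengths. We stretch all branches of the tree simultaneously, and our types record the letters at the relevant levels. The main new point is a simple condition on types that makes a loop iterable (Lemma~\ref{lem:grow}).
\item For branching time we study games in which one player chooses the data. We show that if her opponent wins, then he wins by looking at types only. This rests on Milliken's theorem \cite{Milliken79}. Using that theorem to make a colouring depend only on types is a standard technique of Ramsey theory (cf.~\cite{Todorcevic10}). We then approximate the realisable type sequences by an $\omega$-regular language, an idea from \cite{DemriDS07} that was applied to games over numbers in \cite{ExibardFK21}.
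\item The lower bound uses the clause-and-literal game known from the hardness proof for Rabin conditions \cite{EmersonJ99}. We play it with exponentially many literals.
\item The tree $\Q^*$ is the easy case. We adapt the reduction of \cite{DemriD16} to the integers and apply \cite{DemriG08,DemriQ25}.
\end{enumerate}

Two questions remain. Our proofs use that the alphabet is finite or dense, so they do not cover the lexicographically ordered trees $\N^*$ and $\Z^*$ with length constraints. Also, our algorithm for global model checking comes without a complexity bound.

\section{Temporal Logics with Order and Length Constraints}

In this section we define the logics and the corresponding automata and games. We then state the main theorem and derive it from the results on automata and games proved in Sections~\ref{sec:emptiness} and~\ref{sec:games}.

\subsection{LTL, CTL and CTL$^*$ with Constraints}

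Let $\Sigma_k=\{1,\dots,k\}$ for finite $k\geq2$, and let $\Sigma_\infty=\Q$. The tree $\Tree{k}$ has domain $\Sigma_k^*$. We write $\preceq$ for the prefix order, $\lex$ for the lexicographic order (in which a word precedes its extensions), and $\clen(u,v)$ for the length of the greatest common prefix of $u$ and $v$. In particular, $|u|=\clen(u,u)$.

A \emph{term} is a constant from $\Sigma_k^*$, written letter by letter, or an expression $\neX^ix$, that is, a variable preceded by $i$ symbols $\neX$. A \emph{constraint} $\Theta$ is a Boolean combination of formulas
\[
 t_1\preceq t_2,\qquad t_1\lex t_2,\qquad \clen(t_1,t_2)\leq\clen(t_3,t_4),
\]
where the $t_i$ are terms. Equality and the strict orders are definable, and a proposition can be simulated by an equality between two fresh variables. State formulas $\varphi$ and path formulas $\psi$ of $\CTLStar$ are given by
\[
 \varphi::=\neg\varphi\mid\varphi\land\varphi\mid\Ex\psi,\qquad
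 \psi::=\varphi\mid\Theta\mid\neg\psi\mid\psi\land\psi\mid\neX\psi\mid\psi\,\Until\,\psi .
\]
They are interpreted in directed graphs without dead ends in which every node carries a valuation of the variables in $\Sigma_k^*$. On a path, $\neX^ix$ denotes the value of $x$ after $i$ steps. The rest of the semantics and the operators $\All$ and $\Glob$ are as usual.

The formulas of $\CTL$ are built from formulas $\Ex\Theta$ and $\All\Theta$ by Boolean connectives and the operators $\Ex\neX$, $\Ex\Until$ and $\All\Until$. The formulas of $\LTL$ are the path formulas without $\Ex$. Their models are \emph{data words}, that is, infinite sequences of valuations. Omitting $\clen$ gives the logic of \cite{KartzowW15}, and omitting $\lex$ gives that of \cite{DemriD16}.

\subsection{Constraint Automata and Constraint Games}

\begin{definition}
An $n$-dimensional \emph{constraint game} over $\Tree{k}$ is a tuple $\Aut{G}=(Q,I,\Omega,\delta)$. Here $Q$ is a finite set of states, $I\subseteq Q$, and $\Omega\colon Q\to\{0,\dots,2|Q|\}$ assigns priorities. The finite set $\delta$ consists of transitions $(q,\beta,P)$, where $q\in Q$, $\emptyset\neq P\subseteq Q$, and the \emph{guard} $\beta$ is a set of pairs of $n$-tuples of words, given by a constraint in $x_1,\dots,x_n,\neX x_1,\dots,\neX x_n$.
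\begin{itemize}
\item A \emph{configuration} is a pair $(q,\bar u)\in Q\times(\Sigma_k^*)^n$. It is \emph{initial} if $q\in I$.
\item Eve starts a play by choosing an initial configuration. At $(q,\bar u)$ she chooses a transition $(q,\beta,P)$ and a tuple $\bar v$ with $(\bar u,\bar v)\in\beta$. Adam chooses $p\in P$, and the play continues at $(p,\bar v)$.
\item Eve wins a play if it is infinite and the greatest priority occurring infinitely often is even. She \emph{wins $\Aut{G}$} if she has a winning strategy.
\item A \emph{constraint automaton} is a game in which every set $P$ is a singleton. Sequences of consecutive configurations are then called \emph{runs}, and plays won by Eve are \emph{accepting runs}. The automaton accepts the sequences of tuples of its accepting runs.
\end{itemize}
\end{definition}

B\"uchi acceptance is the case of priorities $1$ and $2$. The following proposition is the usual automata-theoretic translation. It is proved in Appendix~\ref{app:translation}.

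\begin{proposition}\label{prop:translation}
From a formula $\varphi$ one can construct a constraint game $\Aut{G}_\varphi$ that Eve wins if and only if $\varphi$ is satisfiable. It has the same constants as $\varphi$, and its dimension and the size of each guard are polynomial in $|\varphi|$.
\begin{enumerate}
\item For $\varphi\in\LTL$, it is an automaton whose states and transitions have polynomial size and can be recognised in polynomial space. The first valuations of the models of $\varphi$ are the projections of the first tuples of its accepting runs.
\item For $\varphi\in\CTL$, it is constructed in exponential time.
\item For $\varphi\in\CTLStar$, it is constructed in doubly exponential time and has exponentially many priorities.
\end{enumerate}
\end{proposition}

\subsection{Satisfiability and Model Checking}

As in \cite{KartzowW15}, the \emph{model checking problem} asks whether a given constraint automaton accepts some model of a given $\LTL$ formula. In all problems, the constants are part of the input.

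\begin{theorem}\label{thm:main}
Let $k\in\{\infty,2,3,\dots\}$. The following hold over $\Tree{k}$.
\begin{enumerate}
\item Satisfiability and model checking for $\LTL$ are $\PSPACE$-complete.
\item Satisfiability for $\CTL$ is $\coNEXPTIME$-complete if $k$ is finite, and $\EXPTIME$-complete if $k=\infty$.
\item Satisfiability for $\CTLStar$ is $\TwoEXPTIME$-complete.
\end{enumerate}
The upper bounds for finite $k$ also hold if $k$ is part of the input, written in binary.
\end{theorem}
\begin{proof}
With one proposition per state, the accepting runs of an automaton are described by an $\LTL$ formula of polynomial size. Conversely, there is an automaton that accepts every data word. So model checking and $\LTL$ satisfiability reduce to each other, and we consider satisfiability only.

The lower bounds $\PSPACE$, $\EXPTIME$ and $\TwoEXPTIME$ hold already for the propositional logics \cite{SistlaC85,FischerL79,VardiS85}. Hardness for $\coNEXPTIME$ is Proposition~\ref{prop:hard}. We turn to the upper bounds.

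\smallskip\noindent\textbf{Case $k\neq\infty$.}
We decide whether Eve wins $\Aut{G}_\varphi$. For $\LTL$ this takes polynomial space by Theorem~\ref{thm:emptiness}, where $\Aut{G}_\varphi$ is generated on the fly. For $\CTL$, Theorem~\ref{thm:games}(1) puts unsatisfiability in $\NEXPTIME$. For $\CTLStar$, the time bound of Theorem~\ref{thm:games}(2) is a doubly exponential number raised to an exponential power, which is doubly exponential.

\smallskip\noindent\textbf{Case $k=\infty$.}
By Proposition~\ref{prop:dense} in Appendix~\ref{app:dense}, each of the three logics reduces in polynomial time to the same logic over $(\Z,<,=)$ with equality tests against constants. There, satisfiability is in $\PSPACE$ for $\LTL$ \cite{DemriG08}, and in $\EXPTIME$ for $\CTL$ and $\TwoEXPTIME$ for $\CTLStar$ \cite{DemriQ25}.
\qed
\end{proof}

The global version of model checking is solved in Section~\ref{sec:global}.

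\section{Emptiness of Constraint Automata}\label{sec:emptiness}

In Sections~\ref{sec:emptiness}--\ref{sec:global}, $k$ is finite, $\Sigma=\Sigma_k$, and $m\geq1$ exceeds the length of every constant. We write $|\Aut{G}|\geq 2$ for a bound on the number of states and transitions of $\Aut{G}$. By $\poly$ we denote a polynomial in $n$, $m$, $\log k$ and the size of the largest guard.

We first introduce types and the maps that preserve them. We then characterise nonemptiness by the existence of a finite run of a certain kind, and we show how to find such a run by computing with types. This gives the following result.

\begin{theorem}\label{thm:emptiness}
Emptiness of a constraint automaton $\Aut{A}$ is decidable in space $(\poly+\log|\Aut{A}|)^{O(1)}$. It is also decidable in time $|\Aut{A}|^{O(1)}2^{\poly}$.
\end{theorem}

\subsection{Types and Stretchings}

Positions in words are numbered from $0$ and are also called \emph{levels}. Let $w(p)$ be the letter of $w$ at level $p$, and let $w(p)=0$ (\emph{blank}) for $p\geq|w|$. Then $\clen(u,v)$ is the least $p$ with $u(p)\neq v(p)$ or $u(p)=0$. For this $p$, we have $u\preceq v$ iff $u(p)=0$, and $u\lex v$ iff $u(p)\leq v(p)$.

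The \emph{column} of a tuple $\bar w=(w_1,\dots,w_r)$ at level $p$ is $\bar w(p)=(w_1(p),\dots,w_r(p))$. For $L\subseteq\N$, the tuple $\bar w\rest L$ results from $\bar w$ by deleting all letters at levels outside~$L$.

\begin{definition}
The set of \emph{critical levels} of $\bar w$ and the \emph{type} of $\bar w$ are
\[
 L(\bar w)=\{0,\dots,m-1\}\cup\{\clen(w_a,w_b)\mid 1\leq a,b\leq r\},\qquad
 \typ(\bar w)=\bar w\rest L(\bar w).
\]
The \emph{column word} of $\bar w$ is $\bar w(0)\bar w(1)\cdots\bar w(\max L(\bar w))$. A set of $r$-tuples is \emph{invariant} if membership in it depends only on the type.
\end{definition}

For instance, if $m=1$, then $(1121,112212)$ has the critical levels $0,3,4,6$ and the type $(11,121)$. The type of an $r$-tuple, or \emph{$r$-type}, consists of $r$ words of length at most $m+r^2$. The last column of a column word is entirely blank. Whether a level $p$ is critical depends only on the columns at levels $0,\dots,p$.

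\begin{lemma}\label{lem:restrict}
If $L\supseteq L(\bar w)$, then $\bar w\rest L$ has the same type as $\bar w$ and satisfies the same constraints. Consequently, all guards are invariant, and the type of a tuple determines the types of its subtuples.
\end{lemma}
\begin{proof}
Let $\lambda(0)<\lambda(1)<\cdots$ enumerate $L$. Column $j$ of $\bar w\rest L$ is column $\lambda(j)$ of $\bar w$, and $\lambda(j)=j$ for $j<m$. If $\clen(w_a,w_b)=\lambda(j)$, then $\clen(w_a\rest L,w_b\rest L)=j$. So $\lambda$ maps the critical levels of $\bar w\rest L$ onto those of $\bar w$, preserving their order and their columns. Hence the type and all atomic constraints between components are preserved. This covers the constants as well: appending them to $\bar w$ creates no new critical level, and they are unchanged by the restriction. For the last claim, note that $L(\bar w)$ contains the critical levels of every subtuple.
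\qed
\end{proof}

In particular, a type $\tau$ is its own type, and $L(\tau)=\{0,\dots,s\}$ for some $s$. Let $c_j=\tau(j)$. For $j<m$ let $A_j=\emptyset$. For $m\leq j\leq s$ let $A_j$ be the set of all columns in which
\begin{itemize}
\item entry $a$ is not blank if and only if $|\tau_a|\geq j$, and
\item entries $a$ and $b$ are equal whenever $\clen(\tau_a,\tau_b)\geq j$.
\end{itemize}

\begin{lemma}\label{lem:normal}
The column words of the tuples of type $\tau$ are exactly the words $U_0c_0U_1c_1\cdots U_sc_s$ with $U_j\in A_j^*$. In such a word, the displayed columns $c_j$ are those at the critical levels.
\end{lemma}
\begin{proof}
Let $\typ(\bar w)=\tau$, and cut the column word at the critical levels. For a level $p$ inside $U_j$ we have $\clen(w_a,w_b)>p$ iff $\clen(\tau_a,\tau_b)\geq j$. Hence $U_j\in A_j^*$.

Conversely, consider a word of the given form. Entry $a$ is non-blank exactly in the columns before the displayed $c_{|\tau_a|}$, so the word describes a tuple of words. The first column in which entries $a$ and $b$ differ or are blank is the displayed $c_j$ with $j=\clen(\tau_a,\tau_b)$. For $j<m$, the displayed $c_j$ is at level $j$. So the critical levels are those of $c_0,\dots,c_s$, and the type is $\tau$.
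\qed
\end{proof}

We call $U_0,\dots,U_s$ the \emph{gaps} of the tuple.

\begin{definition}
A map $f\colon\Sigma^*\to\Sigma^*$ is an \emph{embedding} if there is a strictly increasing $\lambda\colon\N\to\N$ such that
\[
 |f(u)|=\lambda(|u|)\quad\text{and}\quad f(u)\alpha\preceq f(u\alpha)\qquad\text{for all }u\in\Sigma^*,\ \alpha\in\Sigma .
\]
Its \emph{level set} is $\lambda(\N)$. A \emph{stretching} is an embedding whose level set contains $0,\dots,m-1$.
\end{definition}

Stretchings are closed under composition. We apply them to tuples and to sequences of tuples componentwise.

\begin{lemma}\label{lem:stretch}
\begin{enumerate}
\item Every stretching preserves types. If its level set contains $0,\dots,H-1$, then it fixes all words of length less than $H$.
\item If $L\supseteq L(\bar w)$ is infinite, then some stretching with level set $L$ maps $\bar w\rest L$ to~$\bar w$.
\end{enumerate}
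\end{lemma}
\begin{proof}
(1) The definition gives $f(u)\rest\lambda(\N)=u$ and $\clen(f(u),f(v))=\lambda(\clen(u,v))$. So $\lambda(\N)\supseteq L(f(\bar w))$, and Lemma~\ref{lem:restrict} applies. If the level set contains $0,\dots,H-1$ and $|u|<H$, then $|f(u)|=|u|$, whence $f(u)=u$.

(2) Let $\lambda$ enumerate $L$. If $u\preceq w_a\rest L$, let $f(u)$ be the prefix of $w_a$ of length $\lambda(|u|)$. This is well defined, because $\lambda(|u|)\leq\clen(w_a,w_b)$ whenever $u$ is a common prefix of $w_a\rest L$ and $w_b\rest L$. If $u\alpha\preceq w_a\rest L$, then $w_a$ has the letter $\alpha$ at level $\lambda(|u|)$, so $f(u)\alpha\preceq f(u\alpha)$. For all other words $u\alpha$, define $f(u\alpha)$ inductively as the word $f(u)\alpha1\cdots1$ of length $\lambda(|u|+1)$. Finally, $\lambda(|w_a\rest L|)=|w_a|$ gives $f(w_a\rest L)=w_a$.
\qed
\end{proof}

Thus stretchings map runs to runs. \textbf{From now on we use only that guards are invariant}, so we admit arbitrary invariant sets as guards. Our algorithms access a guard only by testing whether it contains a given type.

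\subsection{Emptiness and Growing Lassos}

Let $\|\bar u\|$ be the greatest length of a component of $\bar u$.

\begin{definition}
We write $\bar u\grow\bar v$ if $\typ(\bar u)=\typ(\bar v)$ and, for every $p\in L(\bar v)$ with $p\leq\|\bar u\|$, the tuples $\bar u$ and $\bar v$ have the same columns at levels $0,\dots,p$.
\end{definition}

Intuitively, an initial part of $\bar u$ stays fixed, and every critical level outside this part moves beyond the whole of $\bar u$.

\begin{lemma}\label{lem:grow}
\begin{enumerate}
\item The relation $\grow$ is invariant and transitive.
\item Every infinite sequence of $r$-tuples has an infinite subsequence that is a $\grow$-chain.
\item If $\typ(\bar u)=\typ(\bar v)$, then there are stretchings $f$ and $g$ with $f(\bar u)=g(\bar v)$. If $\bar u\grow\bar v$, they can be chosen such that also $g(\bar u)=\bar u$.
\end{enumerate}
\end{lemma}
\begin{proof}
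(1) The columns at levels $0,\dots,p$ agree iff for all $a$ we have $u_a=v_a$ or $\clen(u_a,v_a)>p$. So, apart from equalities of types and of words, the definition only compares levels in $L(\bar u,\bar v)$. All of this is preserved by restriction to $L(\bar u,\bar v)$, which proves invariance.

Next, $\bar u\grow\bar v$ implies $\|\bar u\|\leq\|\bar v\|$. Otherwise, at the level $\|\bar v\|\in L(\bar v)$, the column of $\bar v$ would be entirely blank and that of $\bar u$ would not. Now let $\bar u\grow\bar v\grow\bar w$, and let $p\in L(\bar w)$ with $p\leq\|\bar u\|\leq\|\bar v\|$. Then $\bar v$ and $\bar w$ agree at levels $0,\dots,p$. Hence $p\in L(\bar v)$, and so $\bar u$ and $\bar v$ agree at these levels, too.

(2) Pass to a subsequence on which the type is constant and each of the numbers $\clen(w_a,w_b)$ is constant or strictly increasing. Let $B$ bound $m$ and the constant values. Since $\Sigma$ is finite, we can pass to a subsequence on which the columns at levels $0,\dots,B$ are constant. Finally, thin out the sequence until, for consecutive members $\bar u$ and $\bar v$, all the increasing values of $\bar v$ exceed $\|\bar u\|$. Then every $p\in L(\bar v)$ with $p\leq\|\bar u\|$ is at most $B$, so $\bar u\grow\bar v$.

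(3) Let $U_j$ and $V_j$ be the gaps of $\bar u$ and $\bar v$. By Lemma~\ref{lem:normal}, there is a tuple $\bar z$ of the same type with the gaps
\[
 Z_j=\begin{cases}V_j&\text{if }U_j=V_j,\\ V_jU_j&\text{otherwise.}\end{cases}
\]
Deleting the parts $V_j$ from the gaps of the second kind turns $\bar z$ into $\bar u$. Deleting the parts $U_j$ instead turns it into $\bar v$. Lemma~\ref{lem:stretch}(2) gives stretchings with $f(\bar u)=\bar z=g(\bar v)$, whose level sets consist of all levels not deleted.

Suppose that $\bar u\grow\bar v$. If $\bar u=\bar v$, then $g$ is the identity. Otherwise let $j$ be least with $U_j\neq V_j$, and let $H$ be the critical level of $\bar v$ that follows $V_j$. If $H\leq\|\bar u\|$, then $\bar u$ and $\bar v$ have the same columns, and hence the same critical levels, up to $H$. This contradicts $U_j\neq V_j$. So $H>\|\bar u\|$. The level set of $g$ contains $0,\dots,H-1$, whence $g(\bar u)=\bar u$ by Lemma~\ref{lem:stretch}(1).
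\qed
\end{proof}

\begin{definition}
A \emph{growing lasso} is a run $(q_0,\bar u_0),\dots,(q_j,\bar u_j)$ with $q_0\in I$ such that, for some $i<j$, we have $q_i=q_j$ and $\bar u_i\grow\bar u_j$, and the greatest priority of $q_i,\dots,q_j$ is even.
\end{definition}

\begin{proposition}\label{prop:lasso}
An automaton has an accepting run if and only if it has a growing lasso.
\end{proposition}
\begin{proof}
$(\Rightarrow)$ Among the states that occur infinitely often in an accepting run, let $q$ have the greatest priority. Apply Lemma~\ref{lem:grow}(2) to those visits to $q$ after which no greater priority occurs.

$(\Leftarrow)$ By Lemma~\ref{lem:grow}(3) there are stretchings with $g(\bar u_i)=\bar u_i$ and $g(\bar u_j)=f(\bar u_i)$. The image of the lasso under $g$ consists of a run from an initial configuration to $(q_i,\bar u_i)$ and a run $\rho$ from $(q_i,\bar u_i)$ to $(q_i,f(\bar u_i))$. The run $f^t(\rho)$ leads from $(q_i,f^t(\bar u_i))$ to $(q_i,f^{t+1}(\bar u_i))$. Appending $f(\rho),f^2(\rho),\dots$ therefore gives an accepting run.
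\qed
\end{proof}

\subsection{Emptiness and Composition of Types}

Let $\Gamma$ be the set of $2n$-types, so that $|\Gamma|\leq2^{\poly}$. We view $\gamma\in\Gamma$ as a pair of $n$-tuples and write $\gamma^-$ and $\gamma^+$ for their types. The \emph{trace} of a sequence $\bar u_0,\bar u_1,\dots$ of $n$-tuples is the word $\typ(\bar u_0,\bar u_1)\typ(\bar u_1,\bar u_2)\cdots$ over $\Gamma$.

\begin{lemma}\label{lem:glue}
Let $\rho_1,\dots,\rho_l$ be finite sequences of $n$-tuples such that, for $i<l$, the last tuple of $\rho_i$ has the same type as the first tuple of $\rho_{i+1}$. Then there are stretchings $f_1,\dots,f_l$ such that $f_i(\rho_i)$ ends with the first tuple of $f_{i+1}(\rho_{i+1})$ for all $i<l$.
\end{lemma}
\begin{proof}
Suppose that the first $i$ sequences have been joined. Apply Lemma~\ref{lem:grow}(3) to the last tuple of the result and the first tuple of $\rho_{i+1}$. Then apply $f$ to the joined sequence and $g$ to $\rho_{i+1}$.
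\qed
\end{proof}

Let $\mathcal N$ be the following nondeterministic finite automaton with alphabet $\Gamma$ and state set $\Gamma$. Its initial states are the types $\typ(\bar x,\bar x)$, its final states are the types $\typ(\bar x,\bar y)$ with $\bar x\grow\bar y$, and its transitions are
\[
 \typ(\bar x,\bar y)\xrightarrow{\ \typ(\bar y,\bar z)\ }\typ(\bar x,\bar z)\qquad\text{for all $n$-tuples }\bar x,\bar y,\bar z .
\]
By Lemma~\ref{lem:restrict} it suffices to let $(\bar x,\bar y,\bar z)$ range over the $3n$-types. So the transitions can be recognised in space $\poly$.

\begin{lemma}\label{lem:nfa}
The automaton $\mathcal N$ can reach the state $\pi$ on a word $w\in\Gamma^*$ if and only if $w$ is the trace of a sequence $\bar u_0,\dots,\bar u_l$ with $\typ(\bar u_0,\bar u_l)=\pi$.
\end{lemma}
\begin{proof}
Given such a sequence, the states $\typ(\bar u_0,\bar u_i)$ form a run of $\mathcal N$. For the converse we use induction on $|w|$; the empty word is trivial. Let the last transition be witnessed by $\bar x,\bar y,\bar z$. The induction hypothesis gives a sequence $\bar u_0,\dots,\bar u_l$ for the rest of the word with $\typ(\bar u_0,\bar u_l)=\typ(\bar x,\bar y)$. Lemma~\ref{lem:grow}(3), applied to $2n$-tuples, gives stretchings with $f(\bar u_0,\bar u_l)=g(\bar x,\bar y)$. Then $f(\bar u_0),\dots,f(\bar u_l),g(\bar z)$ is as required.
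\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:emptiness}]
Write $q\xrightarrow{\gamma}p$ if $\Aut{A}$ has a transition $(q,\beta,\{p\})$ with $\gamma\in\beta$. Consider the finite graph with the following edges, where $\tau$ ranges over $n$-types and $d$ over priorities:
\begin{itemize}
\item $(q,\gamma^-)\to(p,\gamma^+)$ if $q\xrightarrow{\gamma}p$;
\item $(q,\tau)\to(q,q,\Omega(q),\typ(\tau,\tau))$;
\item $(q',q,d,\pi)\to(q',p,\max(d,\Omega(p)),\pi')$ if, for some $\gamma$, we have $q\xrightarrow{\gamma}p$ in $\Aut{A}$ and $\pi\xrightarrow{\gamma}\pi'$ in $\mathcal N$.
\end{itemize}
We look for a path that starts in some $(q_0,\tau)$ with $q_0\in I$ and ends with an edge of the third kind in some $(q,q,d,\pi)$ with $d$ even and $\pi$ final.

A growing lasso clearly gives such a path. Conversely, given the path, realise each edge of the first kind by the pair $\gamma$ itself, and realise the sequence of edges of the third kind by Lemma~\ref{lem:nfa}. Joining these pieces by Lemma~\ref{lem:glue} yields a growing lasso, because the guards and $\grow$ are invariant.

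By Proposition~\ref{prop:lasso}, nonemptiness is thus a reachability question in a graph with $|\Aut{A}|^{O(1)}2^{\poly}$ vertices. Graph search gives the time bound, and Savitch's theorem gives the space bound.
\qed
\end{proof}

\section{Solving Constraint Games}\label{sec:games}

We show that Adam needs only finitely many strategies, each of which turns the game into an automaton. From this we obtain two algorithms. We then prove that the first one is optimal.

\begin{theorem}\label{thm:games}
Let $\Aut{G}$ be a constraint game with $d$ priorities.
\begin{enumerate}
\item That Eve does not win $\Aut{G}$ can be verified in nondeterministic time $|\Aut{G}|^{O(1)}2^{\poly}$.
\item Whether Eve wins $\Aut{G}$ can be decided in deterministic time $|\Aut{G}|^{d\cdot2^{\poly}}$.
\end{enumerate}
\end{theorem}

\subsection{Strategies and Types}

The images of embeddings are the infinite \emph{strong subtrees} of $\Sigma^*$. The restrictions of embeddings to $\Sigma^{\leq h}$ correspond bijectively to the strong subtrees with $h+1$ levels. Milliken's theorem says that, for every finite colouring of the latter, there is an infinite strong subtree within which they all have the same colour. In our terms it reads as follows.

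\begin{theorem}[Milliken \cite{Milliken79}]\label{thm:milliken}
Let $h\in\N$. Colour the embeddings with finitely many colours such that the colour of an embedding depends only on its restriction to $\Sigma^{\leq h}$. Then there is an embedding $e$ such that $e\circ g$ has the same colour as $e$ for every embedding $g$.
\end{theorem}

\begin{lemma}\label{lem:canonical}
For every map $\chi$ from $(\Sigma^*)^n$ to a finite set there is a stretching $f$ such that $\chi(f(\bar w))=\chi(f(\typ(\bar w)))$ for all $\bar w$.
\end{lemma}
\begin{proof}
For an embedding $e$ with level function $\lambda$, let
\[
 \hat e(w)=\begin{cases}w&\text{if }|w|<m,\\ w(0)\cdots w(m-1)\,e(w)&\text{otherwise.}\end{cases}
\]
Then $\hat e$ is a stretching; its level function maps $p\geq m$ to $m+\lambda(p)$. A stretching $g$ fixes the words of length less than $m$ and keeps the first $m$ letters of all other words. Hence $\widehat{e\circ g}=\hat e\circ g$.

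Colour $e$ by the function $\tau\mapsto\chi(\hat e(\tau))$ on the finite set of $n$-types. This colour depends only on the values of $e$ on words of length at most $m+n^2$. Take $e$ from Theorem~\ref{thm:milliken} and let $f=\hat e$. If $\typ(\bar w)=\tau$, then Lemma~\ref{lem:stretch}(2), applied to $L(\bar w)$ together with all greater levels, gives a stretching $g$ with $g(\tau)=\bar w$. Thus
$\chi(f(\bar w))=\chi(\widehat{e\circ g}(\tau))=\chi(f(\tau))$.
\qed
\end{proof}

\begin{definition}
A \emph{selector} $\sigma$ assigns to every transition $t=(q,\beta,P)$ and every $n$-type $\tau$ a state $\sigma(t,\tau)\in P$. The automaton $\Aut{G}^\sigma$ results from $\Aut{G}$ by replacing each $t=(q,\beta,P)$ with the transitions
\[
 \bigl(q,\ \{(\bar u,\bar v)\in\beta\mid\sigma(t,\typ(\bar v))=p\},\ \{p\}\bigr)\qquad\text{for }p\in P .
\]
\end{definition}
The guards of $\Aut{G}^\sigma$ are invariant, so Section~\ref{sec:emptiness} applies to it.

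\begin{proposition}\label{prop:selector}
Eve does not win $\Aut{G}$ if and only if there is a selector $\sigma$ such that $\Aut{G}^\sigma$ has no accepting run.
\end{proposition}
\begin{proof}
$(\Leftarrow)$ Such a selector is a winning strategy for Adam.

$(\Rightarrow)$ The game $\Aut{G}$ is a parity game on an infinite graph, in which Adam's positions are the pairs $(t,\bar v)$ of a transition and a tuple. Such games are positionally determined \cite{Zielonka98}. So Adam has a strategy $S\colon\delta\times(\Sigma^*)^n\to Q$ that wins from all initial configurations. Let $\chi(\bar v)$ be the function $t\mapsto S(t,\bar v)$, take $f$ from Lemma~\ref{lem:canonical}, and let $\sigma(t,\tau)=S(t,f(\tau))$. Then
\[
 \sigma(t,\typ(\bar v))=S(t,f(\bar v))\qquad\text{for all $t$ and $\bar v$.}
\]
Since $f$ preserves the guards, it maps every infinite run of $\Aut{G}^\sigma$ from an initial configuration to a play with the same states in which Adam follows $S$. So no run is accepting.
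\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:games}(1)]
Guess $\sigma$, which is a table with at most $|\Aut{G}|2^{\poly}$ entries, and test $\Aut{G}^\sigma$ for emptiness by the graph search of Theorem~\ref{thm:emptiness}.
\qed
\end{proof}

\subsection{A Finite Game on Types}

Trying all selectors would cost one exponential too many for $\CTLStar$. We therefore solve a finite game instead.

Let $K\subseteq\Gamma^+$ be the set of nonempty words accepted by $\mathcal N$. By Lemma~\ref{lem:nfa}, these are the traces of the sequences $\bar u_0,\dots,\bar u_l$ with $l\geq1$ and $\bar u_0\grow\bar u_l$. In the \emph{type game}, Eve first chooses a state in $I$ and an $n$-type. At $(q,\tau)$ she chooses a transition $t=(q,\beta,P)$ and a type $\gamma\in\Gamma\cap\beta$ with $\gamma^-=\tau$. Adam chooses $p\in P$, and the play continues at $(p,\gamma^+)$. Eve wins if the play is infinite, its states satisfy the parity condition, and the sequence of the types $\gamma$ belongs to $\Gamma^*K^\omega$.

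\begin{lemma}\label{lem:typegame}
Eve wins $\Aut{G}$ if and only if she wins the type game.
\end{lemma}
\begin{proof}
$(\Rightarrow)$ Eve follows her strategy for $\Aut{G}$ and announces the types of its steps. By Lemma~\ref{lem:grow}(2), the trace of every infinite sequence belongs to $\Gamma^*K^\omega$.

$(\Leftarrow)$ Suppose that Eve does not win $\Aut{G}$, and take $\sigma$ from Proposition~\ref{prop:selector}. In the type game, let Adam answer $(t,\gamma)$ by $\sigma(t,\gamma^+)$. Assume that Eve wins a play against this strategy, with states $q_0,q_1,\dots$ and types $\gamma_1\gamma_2\cdots$. Fix a factorisation of this word according to $\Gamma^*K^\omega$. Among the infinitely many boundaries of $K$-factors there are $i<j$ such that $q_i=q_j$ and the greatest priority of $q_i,\dots,q_j$ is even.

Realise each of $\gamma_1,\dots,\gamma_i$ by itself, and each $K$-factor between $i$ and $j$ by a sequence whose endpoints are related by $\grow$. Join these sequences by Lemma~\ref{lem:glue}. We obtain a run $(q_0,\bar u_0),\dots,(q_j,\bar u_j)$ of $\Aut{G}^\sigma$, and $\bar u_i\grow\bar u_j$ by Lemma~\ref{lem:grow}(1). This is a growing lasso. By Proposition~\ref{prop:lasso}, $\Aut{G}^\sigma$ has an accepting run, a contradiction.
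\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:games}(2)]
From $\mathcal N$ we get a B\"uchi automaton for $\Gamma^*K^\omega$ with $2^{\poly}$ states. It can be turned into a deterministic parity automaton with $2^{2^{\poly}}$ states and $2^{\poly}$ priorities \cite{Piterman07}. The product of this automaton with the type game has $V\leq|\Aut{G}|^{O(1)}2^{2^{\poly}}$ positions. In the product, Adam's objective is a disjunction of two parity conditions, hence a Rabin condition with $h\leq d+2^{\poly}$ pairs. Such a game is solved in time $(Vh)^{O(h)}$ \cite{EmersonJ99,PitermanP06}. Since $d\leq|\Aut{G}|$, this is within the claimed bound.
\qed
\end{proof}

\subsection{A Matching Lower Bound}

\begin{proposition}\label{prop:hard}
For every finite $k\geq2$, satisfiability for $\CTL$ over $\Tree{k}$ is $\coNEXPTIME$-hard, even without constants.
\end{proposition}
\begin{proof}
We use the $\NEXPTIME$-complete problem Succinct 3SAT \cite[Chapter~20]{Papadimitriou94}. An instance is a Boolean circuit that describes a 3-CNF $\Psi$ whose variables are indexed by $\{1,2\}^n$. Given the number of a clause, the circuit outputs, for $j=1,2,3$, the sign $s_j$ and the index $z_{j,1}\cdots z_{j,n}$ of the $j$-th literal. We construct a formula that is satisfiable if and only if $\Psi$ is not.

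We use a proposition for every input and gate, and a constraint $\mathit{Circ}$ stating that these propositions form a computation of the circuit. So every node of a model displays a clause of $\Psi$. The remaining variables are $y$, $x_i$ and $h_{i,c}$ for $1\leq i\leq n$ and $1\leq c\leq k$. Let $\ell$ abbreviate $\clen(y,\neX y)$. For $b\in\{1,2\}$, let $\mathit{Read}_{i,b}$ be the constraint
\begin{multline*}
 x_i=\neX h_{i,b}\ \land\ \bigwedge_{c\leq k}\ell<|\neX h_{i,c}|\\
 \land\ \bigwedge_{c<k}\bigl(\neX h_{i,c}\lexless\neX h_{i,c+1}\land\clen(\neX h_{i,c},\neX h_{i,c+1})=\ell\bigr).
\end{multline*}
It forces the $k$ words $\neX h_{i,c}$ to have strictly increasing letters at level $\ell$. Hence it implies $x_i(\ell)=b$. With $s_j$ meaning that the literal is positive, let
\begin{align*}
 \mathit{Flip}_j&=(s_j\to y\lexless\neX y)\land(\neg s_j\to\neX y\lexless y)\land\bigwedge_{i,b}(z_{j,i}=b\to\mathit{Read}_{i,b}),\\
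 \mathit{Keep}&=\mathit{Circ}\land|y|=|\neX y|\land\bigwedge_i x_i=\neX x_i,\\
 \varphi&=\All\Glob\,(\All\,\mathit{Keep}\land\Ex\,\mathit{Flip}_1\land\Ex\,\mathit{Flip}_2\land\Ex\,\mathit{Flip}_3).
\end{align*}

Suppose that $\Psi$ is unsatisfiable. Choose words $x_1,\dots,x_n$ of length $2^n$ whose columns $\bar x(p)$, $p<2^n$, enumerate $\{1,2\}^n$. A word $y\in\{1,2\}^{2^n}$ then encodes the assignment that makes the variable $\bar x(p)$ true iff $y(p)=2$. We build a ternary tree, starting with any such $y$. Every node displays a clause that is false under its $y$. In its $j$-th child, $y$ is changed at the one level $p$ that makes the $j$-th literal true, and $h_{i,c}$ is $x_i$ with the letter at level $p$ replaced by $c$. This tree is a model of $\varphi$.

Now suppose that an assignment $\nu$ satisfies $\Psi$ and that $\varphi$ has a model. We follow a path in the model. At every node, choose $j$ such that the $j$-th literal of the displayed clause is true under $\nu$, and take a step that satisfies $\mathit{Flip}_j$. Along this path $\bar x$ and $|y|$ are constant, and $\ell<|y|$ in every step. Let $p$ be the least value that $\ell$ takes infinitely often. From some point on, $\ell\geq p$. A step with $\ell>p$ does not change $y(p)$. In a step with $\ell=p$, the chosen literal has the variable $\bar x(p)$, so its sign is determined by $\nu(\bar x(p))$. Hence $y(p)$ strictly increases in all of these infinitely many steps, or strictly decreases in all of them. This is impossible in a finite alphabet.
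\qed
\end{proof}

\begin{remark}
Kartzow and Weidner also ask about emptiness of tree automata with constraints. In the model of \cite{DemriQ25}, a transition prescribes for each child a state and a constraint between parent and child. Over $\Tree{k}$ with $k$ finite, emptiness of such automata with B\"uchi or parity acceptance is $\NEXPTIME$-complete. For the upper bound, let Eve choose the tuples of all children at once, record Adam's choice of a child in the state, and apply Theorem~\ref{thm:games}(1). For the lower bound, take the one-state automaton that imposes $\mathit{Keep}\land\mathit{Flip}_j$ on the $j$-th child.
\end{remark}

\section{Global Model Checking}\label{sec:global}

Call a set of tuples \emph{regular} if its column words form a regular language. These sets are the synchronous rational relations, which are effectively closed under projection.

\begin{theorem}\label{thm:global}
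Let $k$ be finite. Given a constraint automaton $\Aut{A}$ and an $\LTL$ formula $\varphi$, the set of first valuations of the models of $\varphi$ accepted by $\Aut{A}$ is effectively regular.
\end{theorem}

For $k=\infty$ see Remark~\ref{rem:globaldense}. As in the proof of Theorem~\ref{thm:main}, we can absorb $\Aut{A}$ into $\varphi$. By Proposition~\ref{prop:translation}(1), it then suffices to compute the set $W$ of first tuples of the accepting runs of a single automaton. We follow the method of Valk and Jantzen \cite{ValkJ85} for computing upward closed sets.

A \emph{pattern} is a set of tuples of one type whose column words form a language $B_0^*b_0B_1^*b_1\cdots B_l^*b_l$, where the $b_i$ are columns and the $B_i$ are possibly empty sets of columns. In particular, every singleton is a pattern.

\begin{lemma}\label{lem:pattern}
It is decidable whether $W$ intersects a given pattern.
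\end{lemma}
\begin{proof}
Add to the automaton components $\bar z$ and $y_0,\dots,y_l$ that never change, and require in the first step that $\bar z$ equals the first tuple. Let $p_i=|y_i|$ and $p_{-1}=-1$. In every step we also require that
\begin{itemize}
\item $p_0<\dots<p_l$, and $\bar z(p_i)=b_i$ for all $i$;
\item $\bar z(p)\in B_i$ whenever $p_{i-1}<p<p_i$ and $p$ is critical for the pair of extended tuples of this step.
\end{itemize}
These conditions refer only to critical levels and their columns, so they are invariant. Hence emptiness of the new automaton is decidable.

If $W$ intersects the pattern, the new automaton clearly has an accepting run. Conversely, take an accepting run, and let $L$ be the set of levels that are critical for at least one of its steps. By Lemma~\ref{lem:restrict}, restricting all words to $L$ gives an accepting run again. So $\bar z\rest L\in W$. Every level of $L$ up to $p_l$ has been tested in some step, and $b_l$ is entirely blank. So $\bar z\rest L$ belongs to the pattern.
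\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:global}]
Let $\bar u\leq\bar v$ if the two tuples have the same type and each gap of $\bar u$ is a scattered subword of the corresponding gap of $\bar v$. By Lemma~\ref{lem:stretch}(2), some stretching then maps $\bar u$ to $\bar v$. So $W$ is upward closed. By Higman's lemma, it is a finite union of \emph{cones} $\{\bar v\mid\bar u\leq\bar v\}$. Cones are effectively regular by Lemma~\ref{lem:normal}.

Within one type, identify tuples with their sequences of gaps. The complement of a finite union of cones is then a finite union of Cartesian products of subword-closed languages. Every subword-closed language is a finite union of concatenations of languages $B^*$ and $\{b,\varepsilon\}$ \cite{AbdullaCBJ04}. Adjacent stars can be separated by the identity $B^*C^*=B^*\cup\bigcup_{c\in C}B^*cC^*$. Hence the complement of $W$ is a finite union of patterns.

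Using Lemma~\ref{lem:pattern}, we enumerate the elements of $W$ and the patterns disjoint from $W$. We stop as soon as the cones of these elements and these patterns together cover all tuples, which is an inclusion of regular languages. By the above this eventually happens, and then $W$ is the union of the cones found.
\qed
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:translation}}\label{app:translation}

Over any structure, a satisfiable $\CTLStar$ formula $\varphi$ with constraints has a model that is a full $D$-ary tree. Here $D-1$ is the number of existential subformulas in the negation normal form of $\varphi$ (see \cite{CKL13}, where this is credited to Gascon). For $\LTL$ let $D=1$.

Let $e$ be the greatest exponent in a term of $\varphi$. The \emph{window} of a tree node is the tuple of the last $e+1$ valuations on the path to this node. Missing ancestors of the root get arbitrary fixed valuations. A window $\bar v$ is a \emph{shift} of $\bar u$ if the $e$ oldest valuations of $\bar v$ are the $e$ newest ones of $\bar u$. A labelling of a tree by tuples is a labelling by windows if and only if the label of each child is a shift of the label of its parent. We evaluate a constraint on a window by reading $\neX^ix$ in the $i$-th valuation, where the oldest has number $0$.

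As in \cite{CKL13}, replace every constraint $\Theta$ in $\varphi$ by $\neX^ep_\Theta$ for a new proposition $p_\Theta$. In $\CTL$, replace $\Ex\Theta$ and $\All\Theta$ by $(\Ex\neX)^ep_\Theta$ and $(\All\neX)^ep_\Theta$. Call the resulting propositional formula $\varphi^\circ$. A tree satisfies $\varphi$ if and only if it satisfies $\varphi^\circ$ when each $p_\Theta$ marks the nodes whose windows satisfy $\Theta$.

The $D$-ary tree models of $\varphi^\circ$ are recognised by an alternating parity automaton with a constant number of priorities. It has linearly many states for $\CTL$ and exponentially many for $\CTLStar$ \cite{KupfermanVW00}. Such an automaton with $N$ states can be turned into a nondeterministic parity automaton with $2^{N^{O(1)}}$ states and $N^{O(1)}$ priorities \cite{MullerS95,Piterman07}. The game $\Aut{G}_\varphi$ has the states, initial states and priorities of this automaton. For each transition $(q,M,q_1,\dots,q_D)$, where $M$ is a set of propositions, it has the transition $(q,\beta_M,\{q_1,\dots,q_D\})$. The guard $\beta_M$ states that $\bar v$ is a shift of $\bar u$ and satisfies exactly those $\Theta$ with $p_\Theta\in M$.

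A tree of windows with an accepting run gives Eve a winning strategy. She starts with a tuple of which the window of the root is a shift. She then plays the transition and the window of the current node, and moves to a child with the state chosen by Adam. Conversely, unfolding a winning strategy gives a tree of windows with an accepting run. This proves (2) and (3).

For (1) we use the B\"uchi automaton of \cite{VardiW94} for $\varphi^\circ$, whose states are sets of subformulas, and we let $\beta_M$ test the constraints on $\bar u$ instead of $\bar v$. The sequences of tuples of the accepting runs are then exactly the window sequences of the models of $\varphi$. The first valuation of a model is the newest valuation in the first window.
\qed

\section{The Infinitely Branching Tree}\label{app:dense}

Following \cite{DemriD16}, we describe finitely many words by the lengths of their common prefixes, to which we add their order. The \emph{profile} of a finite family $(w_a)_{a\in J}$ in $\Q^*$ is the pair $(d,\leq)$, where $d_{ab}=\clen(w_a,w_b)$, and $a\leq b$ iff $w_a\lex w_b$.

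\begin{lemma}\label{lem:profile}
\begin{enumerate}
\item Let $d$ be a symmetric matrix over $\N$ and $\leq$ a total preorder on $J$. Then $(d,\leq)$ is a profile if and only if, for all $a,b,c\in J$,
\begin{align}
 a\leq b\leq c&\ \Longrightarrow\ d_{ac}=\min(d_{ab},d_{bc}),\label{eq:P1}\\
 d_{ab}=d_{aa}&\ \Longrightarrow\ a\leq b.\label{eq:P2}
\end{align}
\item If two families have the same profile, then some bijection of $\Q^*$ that preserves $\preceq$, $\lex$ and $\clen$ maps the first to the second.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Both conditions hold for words. Conversely, assume that they hold. By \eqref{eq:P1} we have $d_{ab}\leq d_{aa},d_{bb}$, with equality if $a\leq b\leq a$. By \eqref{eq:P2} we have $d_{ab}<d_{bb}$ if $b\not\leq a$. Number the indices $1,2,\dots$ in accordance with the preorder. Let $w_1=1^{d_{11}}$. For $b>1$, let $w_b$ be the prefix of $w_{b-1}$ of length $d_{b-1,b}$, extended to length $d_{bb}$ by copies of the letter $b$. This letter exceeds all letters of $w_{b-1}$. Hence $\clen(w_{b-1},w_b)=d_{b-1,b}$. Moreover, $w_{b-1}=w_b$ if the two indices are equivalent, and $w_{b-1}\lexless w_b$ otherwise. The remaining values of $\clen$ are correct because $d$ and $\clen$ both satisfy \eqref{eq:P1}.

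(2) Map each prefix of $w_a$ to the prefix of $w'_a$ of the same length. This is a well-defined bijection between the prefix closures that preserves $\preceq$ and $\lex$. At every node $u$ of its domain, it induces a finite increasing partial map on the letters that follow $u$. Extend this map to an automorphism $\theta_u$ of $(\Q,<)$, and let $\theta_u$ be the identity for all other $u$. The required bijection is given by $g(\varepsilon)=\varepsilon$ and $g(u\alpha)=g(u)\theta_u(\alpha)$.
\qed
\end{proof}

\begin{proposition}\label{prop:dense}
For each of $\LTL$, $\CTL$ and $\CTLStar$, satisfiability over $\Tree{\infty}$ reduces in polynomial time to satisfiability over $(\Z,<,=)$ with equality tests against constants.
\end{proposition}
\begin{proof}
We use the windows of Appendix~\ref{app:translation}. Let $J$ index the components of a window and the constants of $\varphi$. We describe a profile on $J$ by integer variables $d_{ab}$ and $r_a$, where $a\leq b$ means $r_a\leq r_b$. A constraint $\mathit{Prof}$ of polynomial size expresses the following.
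\begin{itemize}
\item All these variables are nonnegative (we keep a further variable equal to $0$), $d$ is symmetric, and \eqref{eq:P1} and \eqref{eq:P2} hold.
\item The restriction to the constants is their true profile.
\item The current profile of the constants and the $e$ newest valuations equals the next profile of the constants and the $e$ oldest valuations.
\end{itemize}
Every constraint $\Theta$ of $\varphi$, evaluated on a window, is equivalent to a constraint $\Theta'$ on the variables $d_{ab}$ and $r_a$. Obtain $\varphi'$ by replacing each $\Theta$ with $\Theta'$, in which all variables are prefixed by $\neX^e$, and adding the conjunct $\All\Glob\,\All\,\mathit{Prof}$ (for $\LTL$, $\Glob\,\mathit{Prof}$).

The profiles of the windows turn a tree model of $\varphi$ into a model of $\varphi'$. Conversely, take a tree model of $\varphi'$. We assign windows from the root downwards. At each node, Lemma~\ref{lem:profile}(1) gives a family with the profile described there. By Lemma~\ref{lem:profile}(2) we can move this family so that the constants get their true values and, except at the root, the window is a shift of the window of the parent. The resulting tree is a model of $\varphi$.
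\qed
\end{proof}

\begin{remark}\label{rem:globaldense}
This reduction also solves global model checking over $\Tree{\infty}$. By Lemma~\ref{lem:profile}(2), whether a valuation starts a model of an $\LTL$ formula $\varphi$ depends only on the profile of this valuation together with the constants. The profiles that occur are restrictions of the profiles described by the first valuations of the models of $\varphi'$. If we represent numbers by lengths of words in $\Tree{2}$, then Theorem~\ref{thm:global} computes a finite automaton for these first valuations.
\end{remark}

\end{document}
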